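\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\begin{center}
{\Large\bf Finite Geometry Behind Irreducible $N$-Qubit Magic Rectangles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

\noindent{\bf Abstract}

\noindent
The Harvey-Chryssanthacopoulos ``magic rectangle'' is a lift of Mermin's pentagram, so its incidence pattern does not need a fourth qubit. We count all its copies in the symplectic polar space $W(7,2)$, and then construct, for every $N\ge2$, irreducible magic configurations that do need $N$ qubits, even when arbitrary two-valued observables are allowed. They can be chosen vertex-transitive, which proves an expectation of Trandafir, Lison\v{e}k and Cabello. The smallest vertex-transitive configuration needing four qubits has exactly 15 observables, against the previous record of 21. The smallest configuration of any kind needing five qubits has exactly 16. In general, the least number of observables that forces at least $N$ qubits is $2N+O(\sqrt N)$, and the least number of contexts is $\log_2N+O(\log\log N)$. No proof relies on a computer.

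\noindent\hrulefill

\section{Introduction}

Two of the shortest proofs of the Bell-Kochen-Specker (BKS) theorem are the two-qubit magic square and the three-qubit magic pentagram \cite{mer}. Both are distinguished subgeometries of the symplectic polar space $W(2N-1,2)$, whose points are the non-identity $N$-qubit Pauli observables up to sign (see, e.\,g., \cite{sl}). Saniga and Planat \cite{sp} added a four-qubit case, the ``magic rectangle'' of Harvey and Chryssanthacopoulos \cite{hch}. They identified its contexts as four elliptic quadrics and an affine plane, and found a twin of the configuration.

Magic configurations written on any number of qubits are known \cite{wa}, but their patterns may be realizable on fewer. Arkhipov \cite{ark} proved that three qubits suffice whenever each observable lies in exactly two contexts. Trandafir, Lison\v{e}k and Cabello \cite{tlc} noted that the earlier examples, the rectangle included, derive from the square and the pentagram. By computer search they found irreducible configurations needing four, five and six qubits; the smallest vertex-transitive ones have 21 observables for $N=4$ and 27 for $N=5$. They suggested that irreducible vertex-transitive configurations exist for every $N$, and posed the problem of finding them, especially those with the fewest observables.

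Linear constraint systems requiring many qubits occur in \cite{ji,cs}, and $3\times n$ games with added commutation tests in \cite{aw}. Muller and Saniga \cite{ms} recently obtained many symmetric contextual configurations, with the aim of maximizing noise tolerance. To our knowledge the questions of \cite{tlc} have remained open. In this note we prove existence for all $N$. We also solve the minimization problem exactly for four qubits in the vertex-transitive case, exactly for five qubits without any symmetry assumption, and to leading order for large $N$.

\section{``Magic'' Configurations}

We write $X,Y,Z$ for the Hermitian Pauli matrices and omit tensor signs. Our four-qubit successor of the square and the pentagram consists of fifteen observables in eight commuting sets:
\begin{align*}
C_Z&=\{ZIII,\ IZII,\ IIZI,\ IIIZ,\ ZZZZ\},\\
C_X&=\{XXII,\ IXXI,\ IIXX,\ IIIX,\ XIII\},\\
C_Y&=\{YYII,\ IYYI,\ IIYY,\ ZZZX,\ XZZZ\},\\
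D_1&=\{XXII,\ YYII,\ IIZI,\ IIIZ,\ ZZZZ\},\\
D_2&=\{IXXI,\ IYYI,\ ZIII,\ IIIZ,\ ZZZZ\},\\
D_3&=\{IIXX,\ IIYY,\ ZIII,\ IZII,\ ZZZZ\},\\
D_4&=\{IIIX,\ ZZZX,\ ZIII,\ IZII,\ IIZI\},\\
D_5&=\{XIII,\ XZZZ,\ IZII,\ IIZI,\ IIIZ\}.
\end{align*}
Each set is an elliptic quadric of the PG$(3,2)$ it spans. The product is $-IIII$ for $D_1,D_2,D_3$ and $+IIII$ for the others. Since each observable occurs two or four times, no assignment of values $\pm1$ reproduces all eight products. We shall see that this pattern can be magic in finite dimension only if the dimension is divisible by 16.

In general, a \emph{configuration} $H$ is a finite set $P$ of points with a collection of distinct non-empty subsets, the \emph{contexts}, such that each point lies in a positive even number of contexts. A \emph{realization} assigns to each point $x$ a Hermitian involution $A_x$ on a non-zero Hilbert space, so that the operators of each context commute and have product $\pm1$. It is \emph{magic} if the number of negative contexts is odd. In a \emph{Pauli} realization each $A_x$ is, up to sign, a tensor product of $I,X,Y,Z$; repetitions and the identity are allowed. We call $H$ magic if it has a magic Pauli realization, and denote by $\nu(H)$ the least number of qubits of such a realization.

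Regard points and contexts as vectors of $\F^P$, and let $K$ be the span of the contexts. A family of contexts is \emph{even} if its sum is zero. An alternating form $B$ on $\F^P$ is \emph{admissible} if its radical contains $K$ and $B(x,y)=0$ whenever $x$ and $y$ share a context. The following dictionary is known \cite{tlc,mg}.

\begin{lemma}\label{dict}
The admissible forms are exactly those defined by $A_xA_y=(-1)^{B(x,y)}A_yA_x$ for Pauli realizations. A form of rank $2N$ is realized on $N$ qubits and on no fewer. The number of negative contexts in an even family $F=\{C_1,\dots,C_m\}$ is congruent modulo $2$ to
\begin{equation}\label{mu}
\mu_F(B)=\sum_{\{x,y\}}B(x,y)\,\#\{(k,l):k<l,\ x\in C_k,\ y\in C_l\}.
\end{equation}
\end{lemma}

\begin{proof}
An $N$-qubit Pauli realization gives an admissible form of rank at most $2N$. Conversely, identify $\F^P/\mathrm{rad}\,B$ with the symplectic space of $N$ qubits. For (\ref{mu}), multiply the contexts in order and bring equal factors together, counting the transpositions. If $B(x,y)=1$, the counts for $(x,y)$ and $(y,x)$ add up to a product of two even numbers, so the summand is well defined.
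\end{proof}

We call $F$ \emph{magic for $B$} if $\mu_F(B)=1$, and call $B$ magic if the family of all contexts is magic for it. The \emph{type} of $x$ relative to $F$ is the even set $\{k:x\in C_k\}$. Types of size two, four and six are \emph{duads}, \emph{tetrads} and \emph{hexads}. For two disjoint duads, the count in (\ref{mu}) is odd exactly when they interlace. We use Arkhipov's theorem \cite{ark} in this form: \emph{if $H$ is magic and each point lies in exactly two contexts, then $\nu(H)\le3$.}

By the criterion of \cite{tlc}, a magic $H$ is \emph{irreducible} (or minimal) exactly when the Gram matrix of every magic admissible form has distinct non-zero rows. We shall establish a stronger property. Call a magic $H$ \emph{$N$-rigid} if there is a form $B$ of rank $2N$, with distinct non-zero rows, such that
\[
A_xA_y=(-1)^{B(x,y)}A_yA_x
\]
in \emph{every} magic realization, Pauli or not. Such an $H$ is irreducible and has $\nu(H)=N$. Moreover, the products of observables corresponding to a symplectic basis generate a full matrix algebra of degree $2^N$. Hence every finite-dimensional magic realization has dimension divisible by $2^N$.

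Finally, $H$ is \emph{vertex-transitive} if its automorphism group is transitive on $P$. It is \emph{critical} if no proper non-empty family of its contexts is even, so that no subfamily is a parity proof. Let $p(N)$ and $m(N)$ be the least numbers of points and of contexts among magic configurations with $\nu\ge N$. Let $p_t(N)$ be the least number of points among the vertex-transitive ones.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(i)] For every $N\ge2$ there is a vertex-transitive $N$-rigid configuration, with $3N+3$ points if $N$ is even and at most $9N$ points if $N$ is odd.
\item[(ii)] For every $N\ge2$ there is a critical $N$-rigid configuration with at most $3N+5$ points.
\item[(iii)] We have $p_t(4)=15$ and $p(5)=16$, both attained by rigid configurations, and $14\le p(4)\le15$.
\item[(iv)] As $N\to\infty$,
\begin{gather*}
2N+\log_2(2N)<p(N)\le p_t(N)\le2N+O(\sqrt N),\\
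\log_2N+2<m(N)\le\log_2N+\tfrac12\log_2\log_2N+O(1).
\end{gather*}
There are also critical rigid configurations with $\nu\ge N$ having both $2N+O(\sqrt N)$ points and $O(\log N)$ contexts.
\end{enumerate}
\end{theorem}

The proof has three steps. We first determine the geometry of five contexts, which explains the rectangle and yields lower bounds. We then construct the rigid configurations. Finally, we compare the constructions with the bounds.

\section{Geometry of the Harvey-Chryssanthacopoulos ``Rectangle''}

Let $B$ be admissible and let $F=\{C_1,\dots,C_5\}$ be an even family. For a non-empty type $d$, let $v_d$ be the sum of all points of that type.

\begin{lemma}\label{five}
We have $B(v_d,v_{d'})=\mu_F(B)$ if $d,d'$ are disjoint duads, and $B(v_d,v_{d'})=0$ otherwise. A magic family has at least five contexts.
\end{lemma}

\begin{proof}
Points with intersecting types are orthogonal, and two non-empty types can be disjoint only if both are duads. The equation $B(v_{12},C_3)=0$ reads $B(v_{12},v_{34})=B(v_{12},v_{35})$, and likewise for all permutations of the indices. The disjointness graph of duads is the Petersen graph, which is connected, so these values all equal one constant. Five pairs of duads interlace, so by (\ref{mu}) the constant is $\mu_F(B)$. A smaller family may be padded with empty sets; then $v_{45}=0$, and the constant vanishes.
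\end{proof}

Thus, in any magic Pauli realization of five contexts, the tetrad vectors span a totally isotropic subspace $T$, and the ten duad vectors project onto a Mermin pentagram in $T^\perp/T$. Their Gram matrix is that of the three-qubit pentagram and has rank six. The rectangle of \cite{hch} has one point of each duad type and one tetrad point, its \emph{apex}.

\begin{proposition}
Every magic copy of this rectangle in $W(7,2)$ projects from its apex onto a pentagram. Exactly $64$ copies share a given apex, pentagram and image of the four-point context. There are $987\,033\,600$ copies in all.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{five}. Fix the apex $v$, a complement of $v$ in $v^\perp$, and a pentagram $(\bar v_d)$ in that complement, with fifth line distinguished. The points $\bar v_d+t_dv$ complete $v$ to a rectangle exactly when $\sum_{d\ni k}t_d$ is $1$ for $k\le4$ and $0$ for $k=5$. The solutions form a coset of the six-dimensional cycle space of $K_5$. They all have the same Gram matrix, so they are all magic. Since $W(5,2)$ contains $12096$ pentagrams \cite{ls}, the total is $255\cdot12096\cdot5\cdot64$.
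\end{proof}

The twin of \cite{sp} is one of these 64 lifts, obtained by changing all ten $t_d$. The next result shows that the collapse to three qubits is shared by all small configurations.

\begin{proposition}\label{lower}
Let $H$ be magic, with $p$ points and $m$ contexts, and put $r=\dim K$ and $\nu=\nu(H)$. Then
\[
p\ge2\nu+r,\qquad 2^r>2\nu+r,\qquad m\ge r+1 .
\]
If $r\le5$, then $\nu\le3$. In particular, $\nu\ge4$ implies $p\ge2\nu+6$ and $m\ge7$.
\end{proposition}

\begin{proof}
If $x$ and $y$ lie in exactly the same contexts, we may replace $(A_x,A_y)$ by $(A_xA_y,1)$. Deleting $y$ therefore changes neither $\nu$ nor $r$. So assume that the points define distinct non-zero functionals on $K$. Then there are fewer than $2^r$ points, and every admissible form has rank at most $|P|-r$. Also $m\ge r+1$, because the contexts sum to zero. This proves the three inequalities.

Let $r\le5$. Fix a magic form $B$ and a magic family $F$ of least size. No proper non-empty subfamily of $F$ is even, since it or its complement would be magic. Hence the span $K_0$ of $F$ has dimension $|F|-1$, and $|F|$ is five or six.

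\emph{Six contexts.} Here $K_0=K$. A context $C\notin F$ would be the sum of a subfamily $S\subset F$, and also of $F\setminus S$, both of size at least two. One of $S\cup\{C\}$ and $(F\setminus S)\cup\{C\}$ would be a magic family of size at most five. So $F$ contains all contexts.

A hexad point is orthogonal to every point. A tetrad point is orthogonal to every point except possibly the one with the complementary duad type, and pairing it with a context through that point removes the exception. The hexad and tetrad points thus lie in the radical, and deleting them leaves a magic form. Apply Arkhipov's theorem to the duad points, and put the identity on the others.

\emph{Five contexts.} We show that $B$ has rank six. Call a context \emph{outer} if it is not in $K_0$. If $r=4$, each type occurs at most once and the empty type does not occur. If $r=5$, there are at least two outer contexts, as all contexts sum to zero. Each non-empty type then occurs at most twice, and if it occurs twice, each outer context contains exactly one of the two points. There is at most one point $e$ of empty type, and it lies in every outer context.

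Work in $V=\F^P/\mathrm{rad}\,B$. There $e$, if present, is a sum of points of non-empty type, so the tetrad points vanish. Thus $V$ is spanned by the duad points. The ten vectors $v_d$ satisfy the four independent relations given by $F$, so by Lemma~\ref{five} they span a non-degenerate subspace $U$ of dimension six and satisfy no further relations.

For a duad $d$, the seven vectors $v_{d'}$ with $d'\cap d\ne\emptyset$ satisfy just two independent relations. They therefore span $v_d^\perp\cap U$. A point of type $d$ is orthogonal to all of them, so it lies in $\langle v_d\rangle+U^\perp$. Consequently type $d$ is carried either by the single point $v_d$, or by two points $n_d$ and $v_d+n_d$ with $n_d\in U^\perp$.

Suppose $U^\perp\ne0$. This space is non-degenerate and spanned by the $n_d$, so two of them are non-orthogonal. Their types are disjoint, say $12$ and $34$. The only orthogonal pair of points with these two types is
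\[
y=v_{12}+n_{12},\qquad y'=v_{34}+n_{34}.
\]
So every outer context contains $y$ and $y'$, and neither $n_{12}$ nor $n_{34}$. For two distinct outer contexts write $E+E'=\sum_{k\in S}C_k$, with $S$ non-empty and proper. This sum has no point of type $12$ or $34$, so $S$ splits neither duad. Hence it splits $35$ or $15$; by symmetry, assume $35$. Every point of type $35$ then lies in $E\cup E'$ and is orthogonal to $y$. This contradicts $B(v_{35},y)=B(v_{35},v_{12})=1$.
\end{proof}

\section{Geometry of Rigid ``Magic'' Configurations}

For a form $B$, let $\Gamma$ be the graph on $P$ joining non-orthogonal points, and let $\Gamma(x)$ be the neighbourhood of $x$. Two edges $xy$ and $xz$ are \emph{linked} if some context meets $\Gamma(x)$ in exactly $\{y,z\}$. Our criterion is a commutator argument of the kind used for solution groups \cite{cls,cs}.

\begin{lemma}\label{rigid}
Let $B$ be a magic admissible form of rank $2N$ with distinct non-zero rows. Suppose that
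\begin{enumerate}
\item[(a)] non-adjacent points commute in every realization;
\item[(b)] any two edges of $\Gamma$ are joined by a chain of linked edges;
\item[(c)] some context has odd size.
\end{enumerate}
Then $H$ is $N$-rigid.
\end{lemma}

\begin{proof}
Take any magic realization. For an edge $xy$ put $J_{xy}=(A_yA_x)^2$. Then $J_{yx}=J_{xy}^{-1}$, and conjugation by $A_x$ inverts $J_{xy}$. If $xy$ and $xz$ are linked, the context relation and (a) show that $A_yA_z$ commutes with $A_x$. Thus $A_yA_xA_y=A_zA_xA_z$, that is, $J_{xy}=J_{xz}$.

By (b), there is a unitary $J$ such that each $J_{xy}$ is $J$ or $J^{-1}$. Every $A_x$ inverts $J$. By (c), a product of an odd number of the $A_x$ is scalar. So $J=J^{-1}$, and $J$ commutes with every $A_x$. On the $+1$ eigenspace of $J$ all observables commute, and a joint eigenvector there would give a classical assignment, which parity forbids. Hence $J=-1$.
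\end{proof}

The pentagram satisfies (a) and (b). In its case $J_{xy}$ depends only on $x$, and a pentagon of $\Gamma$ gives $J=J^{-1}$ in place of (c). This recovers its known rigidity \cite{cs} and covers $N=3$ in Theorem~\ref{main}(i) and (ii).

\subsection{Rectangles with odd sides}

Let $a\ge3$ be odd, and view $\Z_a$ as a cycle. A \emph{system} on $\Z_a$ is a family of non-empty independent sets such that each element lies in an odd number of members and any two non-adjacent elements lie in a common member. The \emph{standard} system consists of all singletons and all non-adjacent pairs; each element lies in $a-2$ of them. Given systems $\mathcal T$ on $\Z_a$ and $\mathcal T'$ on $\Z_b$, the \emph{$a\times b$ rectangle} has point set $\Z_a\times\Z_b$ and contexts
\[
T\times\Z_b\quad(T\in\mathcal T),\qquad \Z_a\times T'\quad(T'\in\mathcal T').
\]

\begin{proposition}\label{rect}
The $a\times b$ rectangle is $N$-rigid with $N=(a-1)(b-1)/2$. It is vertex-transitive for the standard systems, and critical if both systems are linearly independent.
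\end{proposition}

\begin{proof}
Let $B$ be the tensor product of the adjacency matrices of the two cycles, so that $\Gamma(i,j)=\{i\pm1\}\times\{j\pm1\}$. These neighbourhoods are distinct and non-empty. The kernel of the adjacency matrix of an odd cycle consists of the constant vectors. So $B$ has rank $(a-1)(b-1)$, and its radical contains all rows and columns. The contexts are independent in $\Gamma$, hence $B$ is admissible.

Realize $B$ on $N$ qubits. Each row and column has a sign, and is used an odd number of times in forming the contexts. We may therefore compute the parity by applying (\ref{mu}) to the rows followed by the columns. Points $(i,j)$ and $(i',j')$ with $i<i'$ and $j\ne j'$ have interlacing types exactly when $j<j'$. An edge of the first cycle and an edge of the second give two edges of $\Gamma$, of which exactly one interlaces. The parity is thus $ab$, which is odd.

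We check Lemma~\ref{rigid}. Non-adjacent points share a context, which gives (a). Some member of $\mathcal T$ contains $i+1$ but not $i-1$: for $a=3$ take any member containing $i+1$, and for $a\ge5$ take one containing $i+1$ and $i-2$. Its context meets $\Gamma(i,j)$ in $\{(i+1,j\pm1)\}$. The other three sides of $\Gamma(i,j)$ arise in the same way, so the four edges at a point are chained together. As $\Gamma$ is connected, (b) follows. Finally, $\sum_T|T|$ is odd, so some $T\times\Z_b$ has odd size.

Translations preserve the standard systems, which gives vertex-transitivity. In an even family, the chosen members of $\mathcal T$ and of $\mathcal T'$ must sum to the same constant function. For linearly independent systems, this means that none or all of the contexts are chosen.
\end{proof}

The $3\times3$ rectangle is the magic square, and the $3\times(N+1)$ rectangle proves Theorem~\ref{main}(i) for even $N$. The $3\times5$, $3\times7$ and $5\times5$ rectangles need four, six and eight qubits. For $a=3$, the single rows and columns form the Wheel of Waegell and Aravind \cite{wa}, which falls under Arkhipov's theorem. The double columns are what make it rigid.

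\subsection{An odd number of qubits}

Let $N\ge5$ be odd. Take the $9N$ points $(i;a,b)$ with $i\in\Z_N$ and $a,b\in\Z_3$, calling $i$ the \emph{block}. The contexts are
\[
L_{i,e}=\{(i;a,a+e):a\in\Z_3\}\quad(e\in\Z_3),\qquad
C_s=\{(i;s_i,s_{i+1}):i\in\Z_N\}\quad(s\in\Z_3^N).
\]
Each point lies in $1+3^{N-2}$ contexts. The shift of blocks and the maps $(i;a,b)\mapsto(i;a+t_i,b+t_{i+1})$ generate a transitive group of automorphisms. The following result completes Theorem~\ref{main}(i).

\begin{proposition}
This configuration is $N$-rigid.
\end{proposition}

\begin{proof}
Put $(\sigma_0,\sigma_1,\sigma_2)=(X,Y,Z)$, and let $(i;a,b)$ act as $\sigma_a$ on qubit $i$ and $\sigma_b$ on qubit $i+1$. Every $C_s$ is positive, and all $3N$ lines $L_{i,e}$ are negative. The observables are distinct non-identity operators spanning $W(2N-1,2)$. Their form is therefore magic, of rank $2N$, with distinct non-zero rows.

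Now take any magic realization. The contexts $C_s$ show that distinct non-consecutive blocks commute, and that $(i;a,b)$ commutes with $(i+1;b,c)$. Let $x=(i;a,b)$ and $y=(i+1;b',c)$ with $b'\ne b$, and put $J_{xy}=(A_yA_x)^2$.

Comparing two contexts $C_s$ that differ only in $s_{i+2}$ shows that changing $c$ multiplies $A_y$ on the right, up to sign, by operators of block $i+2$. Passing to the other point of the line of $y$ with first label different from $b$ multiplies it, up to sign, by some $A_{(i+1;b,c')}$. All these factors commute with $A_x$, so $J_{xy}$ does not depend on $y$. Symmetrically, it does not depend on $x$. The six pairs $(b,b')$ are connected by changes of one entry, so $J_{xy}=J_i$ depends only on $i$.

Each operator of blocks $i$ and $i+1$ inverts $J_i$. Since lines have three points, $J_i=J_i^{-1}$, and $J_i$ commutes with both blocks. Any point of another block commutes with a suitable choice of both $x$ and $y$. Thus $J_i$ commutes with all observables.

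For $x'=(i;a',b')$, now with arbitrary $a',b'$, express $A_{x'}$ through the other points of a context $C_s$. This gives
\[
A_xA_{x'}=J_{i-1}^{[a\ne a']}J_i^{[b\ne b']}A_{x'}A_x ,
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Taking $x,x'$ on one line yields $J_{i-1}=J_i$. The common value is $-1$, as in Lemma~\ref{rigid}. All commutators now agree with those of the Pauli realization.
\end{proof}

\subsection{Critical configurations and eight elliptic quadrics}

The vertex-transitive examples may contain smaller parity proofs among their contexts, as the criterion of \cite{tlc} permits. The next family contains none. Let $G$ be a connected simple graph on $N+1$ vertices, with all degrees even and an odd number of edges. Take a point $z_i$ for each vertex and points $u_e,w_e$ for each edge, with contexts
\[
C_Z=\{z_i\}_i,\qquad C_X=\{u_e\}_e,\qquad C_Y=\{w_e\}_e,\qquad
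D_e=\{u_e,w_e\}\cup\{z_k:k\notin e\}.
\]
The point $z_k$ lies in $1+|E(G)|-\deg k$ contexts, an even number.

\begin{proposition}
This configuration is critical and $N$-rigid.
\end{proposition}

\begin{proof}
Assign $Z_i$ to $z_i$, and $X_iX_j$, $Y_iY_j$ to $u_e,w_e$ for $e=ij$. These operators generate, up to phases, the Pauli centralizer of $\prod Z_i$. Restrict them to the $+1$ eigenspace of $\prod Z_i$, which carries $N$ qubits. They give distinct points spanning $W(2N-1,2)$. Since $X_iX_jY_iY_j=-Z_iZ_j$, the negative contexts are exactly the $D_e$, so the realization is magic.

In $\Gamma$, the point $z_i$ is joined to $u_e$ and $w_e$ when $i\in e$, and $u_e$ is joined to $w_f$ when $e,f$ share exactly one vertex. Non-adjacent points share a context, except for $u_e,w_f$ with $e$ disjoint from $f=kl$. In that case $C_Z$ and $D_f$ give $A_{w_f}=\pm A_{u_f}A_{z_k}A_{z_l}$, which commutes with $A_{u_e}$. This proves (a) of Lemma~\ref{rigid}.

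For distinct edges $e=ij$ and $f=jk$, the contexts $C_Z$ and $D_f$ meet $\Gamma(u_e)$ in $\{z_i,z_j\}$ and $\{w_f,z_i\}$. So all edges at $u_e$ are chained together, and likewise at $w_e$. The context $D_e$ links $z_iu_e$ with $z_iw_e$. Connectedness of $G$ now gives (b), and $C_X$ gives (c).

An even family contains either all or none of $C_X$, $C_Y$ and the $D_e$, because each $u_e$ and $w_e$ lies in only two contexts. This determines whether it contains $C_Z$, so the configuration is critical.
\end{proof}

For even $N$, take $G$ to be a cycle, obtaining $3N+3$ points. For odd $N\ge5$, take a triangle and an $(N-1)$-cycle sharing one vertex, obtaining $3N+5$ points. This proves Theorem~\ref{main}(ii). The pentagon gives the eight elliptic quadrics of Section~2, up to signs of observables. For a cycle, $\Gamma$ is the line graph of a M\"obius ladder and the contexts are perfect matchings, an instance of the correspondence in \cite{ms}.

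\subsection{Five qubits with sixteen observables}

Let $P_{kl}$, for duads $kl$ of $\{1,\dots,5\}$, be the observables of a three-qubit pentagram whose $k$-th line has sign $s_k$. Put $(M_1,M_2,M_3)=(XI,IX,XX)$ and $(M'_1,M'_2,M'_3)=(IZ,ZI,ZZ)$. For $\{i,j,k\}=\{1,2,3\}$ define
\begin{align*}
a_i&=P_{i4}\otimes M_i, & b_i&=1\otimes M'_i, & z_i&=P_{jk}\otimes1,\\
d_i&=P_{i5}\otimes M'_i, & c_i&=1\otimes M_i, & w&=P_{45}\otimes1 .
\end{align*}
Write $\mathbf a=\{a_1,a_2,a_3\}$, and similarly for the other letters. The eight contexts are the three sets $R_i=\{a_i,b_i,c_i,d_i,z_j,z_k\}$ and
\[
\mathbf a\cup\{w\},\quad \mathbf a\cup\mathbf c\cup\{w\},\quad
\mathbf d\cup\{w\},\quad \mathbf b\cup\mathbf d\cup\{w\},\quad \mathbf a\cup\mathbf d .
\]

\begin{proposition}\label{sixteen}
This configuration is $5$-rigid.
\end{proposition}

\begin{proof}
Each point lies in two or four contexts. The signs are $s_1,s_2,s_3,s_4,s_4,s_5,s_5,s_4s_5$, with product $-1$. The sixteen points are distinct and span $W(9,2)$. The edges of $\Gamma$ are $a_ib_j$, $b_ic_j$, $c_id_j$ for $i\ne j$, together with $z_ia_i$, $z_id_i$, $z_iw$.

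The only non-adjacent pairs not in a common context are $z_i,b_i$ and $z_i,c_i$. Comparing the nested contexts gives $b_i=\pm b_jb_k$ and $c_i=\pm c_jc_k$ in every realization, so these pairs commute too. The edges at $a_i$, at $d_i$ and at $w$ are chained by the contexts $R_j$. Those at $b_i$ and at $c_i$ are chained by $R_j$, $R_k$ and, respectively, $\mathbf a\cup\{w\}$ or $\mathbf d\cup\{w\}$. The last two contexts also chain the edges at $z_i$. Since $\Gamma$ is connected and there is a context of size seven, Lemma~\ref{rigid} applies.
\end{proof}

\section{Smallest ``Magic'' Configurations}

\subsection{Four and five qubits}

Propositions~\ref{lower}, \ref{rect} and \ref{sixteen} give $p(5)=16$ and $14\le p(4)\le p_t(4)\le15$. One case remains for Theorem~\ref{main}(iii).

\begin{proposition}
No vertex-transitive magic configuration on $14$ points has $\nu\ge4$.
\end{proposition}

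\begin{proof}
Suppose one does. By Proposition~\ref{lower} and its proof, $\dim K=6$, no two points lie in exactly the same contexts, and every magic form has radical $K$. By transitivity, a Sylow 7-subgroup of the automorphism group has two orbits of length seven. It is not the union of its kernels on these orbits, so it contains a product $g$ of two 7-cycles. The parity (\ref{mu}) is linear in $B$, so summing the seven translates of a magic form gives a $g$-invariant magic form $B$.

The irreducible binary representations of $\langle g\rangle$ have dimensions $1,3,3$, and the fixed space in $\F^P$ has dimension two. Hence $g$ fixes no non-zero vector of $K$. Each orbit of contexts therefore has length seven and is even, and one such orbit $F$ is magic. Its span has dimension three or six, and at least four by Lemma~\ref{five}, so it is $K$. Index $F$ by $\Z_7$. The points have distinct non-empty types, forming two translation orbits.

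No point lies in the radical, for its seven translates would be independent vectors of $K$. This excludes hexads. The neighbours of a tetrad point are duads inside the complementary triple, covering each index evenly, so they form a triangle. But a single orbit of duads is a heptagon. Thus both orbits consist of duads. After multiplying indices by a unit, the points are the \emph{short} edges $\{i,i+1\}$ and the \emph{long} edges $\{i,i+2\}$.

The neighbours in $\Gamma$ of any edge form a subgraph with even degrees avoiding its two ends. Put $\alpha=B(01,23)$ and $\beta=B(01,34)$. Invariance gives $B(01,56)=\alpha$. Parity at the vertices $2$, $6$ and $3$ gives
\[
B(01,24)=B(01,46)=\alpha,\qquad B(01,35)=\alpha+\beta .
\]
By translation, $B(16,23)=\alpha$ and $B(16,34)=\alpha+\beta$. Parity at $3$, translation, and parity at $2$ then give
\[
B(16,35)=B(16,24)=\beta,\qquad B(16,02)=B(16,05)=\alpha+\beta .
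\]
The interlacing pairs are the seven translates of $\{16,02\}$, so $\alpha+\beta=1$.

By Arkhipov's theorem there is a context $C\notin F$. As $F$ spans $K$, it is the set of edges leaving some $S\subset\Z_7$ with $2\le|S|\le5$. It meets each of the two heptagons in a positive even number of edges.

If $(\alpha,\beta)=(0,1)$, any two disjoint long edges are non-orthogonal. So $C$ has just two long edges, and they are adjacent, which forces $|S|\in\{1,6\}$. If $(\alpha,\beta)=(1,0)$, the short edges induce a heptagon in $\Gamma$. So $C$ has at most three of them, hence exactly two. Up to translation and complement, $S$ is $\{0,1\}$ or $\{0,1,2\}$. Then $C$ contains $06$ and $13$, although $B(06,13)=B(01,24)=1$. Both cases are impossible.
\end{proof}

\subsection{Many qubits}

The lower bounds in Theorem~\ref{main}(iv) follow from Proposition~\ref{lower}. For the upper bound on points, let $a$ be the least odd multiple of three with $(a-1)^2\ge2N$. The standard $a\times a$ rectangle is vertex-transitive and rigid, has $\nu\ge N$, and has $a^2=2N+O(\sqrt N)$ points.

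To make it critical with $O(\log N)$ contexts, we need a linearly independent system of size $O(\log a)$. We adapt a standard random covering argument (cf.\ \cite{alon}). Choose $k=\lceil40\ln a\rceil$ independent uniformly random subsets $S_h\subseteq\Z_a$, and put
\[
T_h=\{i:i\in S_h,\ i+1\notin S_h\}.
\]
Each $T_h$ is an independent set and contains a given non-adjacent pair with probability $1/16$. Some such pair is left uncovered with probability at most $a^2(15/16)^k\le a^{-1/2}$.

On a residue class modulo three, the coordinates of the $T_h$ are independent, and each equals $1$ with probability $1/4$. So the probability that $\mathbf 1,T_1,\dots,T_k$ are linearly dependent on some class is at most $3\cdot2^{k+1}(3/4)^{a/3}$. For large $a$ we can avoid both events.

Now add the intersections of $\mathbf 1+\sum_hT_h$ with the three classes. These are independent sets, and all $k+3$ sets sum to $\mathbf 1$. A linear relation involving an added set would restrict, on its class, to a relation involving $\mathbf 1$. So the $k+3$ sets form a linearly independent system, and Proposition~\ref{rect} applies.

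It remains to bound $m(N)$. For even $t\ge2$, take as points the $t$-subsets of $\{1,\dots,2t+1\}$, with contexts $C_k=\{x:k\in x\}$. Let $B_0(x,y)=1$ exactly when $x\cap y=\emptyset$. The points disjoint from $x$ are $y_l=x^c\setminus\{l\}$ for $l\in x^c$. For a form supported on disjoint pairs, admissibility says that
\[
\sum_{l\in x^c,\ l\ne k}B(x,y_l)=0\qquad(k\in x^c).
\]
As $t$ is even, this holds exactly when all $B(x,y_l)$ are equal. The disjointness graph, known as an odd graph, is connected. So the only admissible forms are $0$ and $B_0$. The $t$-subsets of $\{1,\dots,2t\}$ induce a perfect matching in it, whence $\mathrm{rank}\,B_0\ge\binom{2t}{t}$.

If $B_0$ is magic, this configuration has $2\nu\ge\binom{2t}{t}$. Otherwise, attach a $3\times3$ square by identifying two of its non-collinear points with two disjoint $t$-sets. By Witt's theorem, every anticommuting Pauli pair on at least two qubits lies in a magic square, so the result is magic. In any magic Pauli realization the odd parity must come from the square. The two shared points then anticommute, which forces $B_0$.

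In both cases, at most $2t+7$ contexts force $\nu\ge\frac12\binom{2t}{t}\ge4^t/(4\sqrt t)$. Taking the least even $t$ with $4^t/(4\sqrt t)\ge N$ completes the proof of Theorem~\ref{main}. This last family is not claimed to be irreducible.

\section{Conclusion}

The Harvey-Chryssanthacopoulos rectangle and its twin are two of 64 lifts of one pentagram, and no magic configuration with at most thirteen observables or at most six contexts needs a fourth qubit. Eight elliptic quadrics on fifteen points of $W(7,2)$ do need it. Rigid configurations exist for every number of qubits, and rectangles with odd sides reach the optimal rate of two observables per qubit.

We have not decided whether a configuration on fourteen points that is not vertex-transitive can need four qubits. The second-order term of $p(N)$, which lies between $\log N$ and $\sqrt N$ in order, also remains open.

\end{document}
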